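\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}\newcommand{\V}{\mathbb V}\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}\newcommand{\NN}{\mathcal N}\newcommand{\EE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\ft}{\mathfrak t}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
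\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}

\title[Flatness of Hida's Hecke algebra]{Hida's Hecke algebra, ordinary deformation rings and noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hida's ordinary Hecke algebra for $\GL_2/\Q$ is free over the Iwasawa algebra. For a definite unitary group of rank $n$, the usual construction only gives a finite torsion-free algebra. Under hypotheses of Taylor--Wiles type, we prove that its flatness is a local property at $p$: it is equivalent to the Cohen--Macaulay property of the ordinary deformation rings. We then study these rings through the partition of $\{1,\ldots,n\}$ which records the coincidences among the ordinary characters. For semisimple local residual representations over fields other than $\Q_p$, the Hecke algebra is flat if and only if these partitions are noncrossing with blocks of size at most three. Over $\Q_p$ we obtain a criterion when no character occurs more than twice. When flatness fails, exact control of the Hecke algebra fails in every weight. We construct points of characteristic zero, in ranks $4$ and $6$, at which the Hecke algebra is not flat.
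\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. Hida showed in \cite{Hida} (for $p\geq5$) that the ordinary Hecke algebra of $\GL_2/\Q$ is finite and free over the Iwasawa algebra, and that it specialises exactly to the Hecke algebras of classical weights. The argument uses the duality between Hecke operators and $q$-expansions. On a definite unitary group in $n$ variables, ordinary families still form a finite free module over an Iwasawa algebra $\Lambda$ (see \cite{Ger}). Without the duality, this only shows that the Hecke algebra $\T$ is finite and torsion-free over $\Lambda$. The Taylor--Wiles method gives flatness when the local deformation rings are smooth, which at $p$ is usually arranged by taking the residual characters distinct and in general position. We ask here whether $\T$ is flat when characters are repeated.

The corresponding local problem is due to Snowden \cite{Sno}. For the trivial residual representation of dimension $2$ and Hodge--Tate weights $0,1$, he proved that the components of a suitable ordinary deformation ring are normal and Cohen--Macaulay, and he proposed the study of higher dimensions (\cite[\S1.3]{Sno}). With this motivation, Vilonen--Xue \cite{VX} studied the null-cone of several copies of a semisimple Lie algebra in characteristic $0$. They found rational singularities for $\mathfrak{sl}_3$ and counter-examples in types $B_2$ and $A_5$. In finite slope, Breuil--Hellmann--Schraen \cite{BHS} proved that the trianguline variety is Cohen--Macaulay at generic crystalline points of regular weight, where the characters are again distinct.

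We show that the local and global problems are equivalent, and that the answer depends on the order of the characters as well as on their multiplicities. For instance, for a sum of characters over a field other than $\Q_p$, the sequence $(a,b,b,a)$ gives a flat Hecke algebra and the sequence $(a,b,a,b)$ does not.

\subsubsection*{Partitions and ordinary deformation rings}

Two disjoint subsets of $\{1,\ldots,n\}$ \emph{cross} if there are $i<j<i'<j'$ with $i,i'$ in one and $j,j'$ in the other. An \emph{arc} of a partition of $\{1,\ldots,n\}$ is a two-element subset of a block. Fix $d\geq1$. The \emph{crossing graph} of a set of pairwise disjoint arcs has these arcs as vertices, and $d$ edges between any two that cross. Two parallel edges count as a cycle.

\begin{dfn}\label{dfnMild}
A partition is \emph{$d$-cyclic} if some set of pairwise disjoint arcs has a cycle in its crossing graph. It is \emph{$d$-mild} if its blocks have at most three elements, no block with three elements crosses another block, and the crossing graph of the blocks with two elements has no cycle.
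\end{dfn}

For $d\geq2$, the $d$-mild partitions are the noncrossing partitions with blocks of size at most three, and all others are $d$-cyclic. For $d=1$, a partition with blocks of size at most two is either mild or cyclic, and a partition with a block of size at least six is cyclic.

Let $K/\Q_p$ have degree $d$. Let $\bar\rho$ be a mod $p$ representation of $G_K$ having a stable flag with graded pieces $\bar\chi_1,\ldots,\bar\chi_n$. With $\bar\epsilon$ the mod $p$ cyclotomic character, we assume
\begin{equation}\label{eqRatio}
\bar\chi_i\neq\bar\epsilon\,\bar\chi_j\qquad\text{for all }1\leq i,j\leq n .
\end{equation}
For $i=j$ this says that $\zeta_p\notin K$. The ordinary deformation ring $R^\triangle$ (see \S\ref{secLocal}) parametrises the lifts $(\rho,\chi_1,\ldots,\chi_n)$ for which such a flag still exists. For a prime $\fq$ of $R^\triangle$, let $P(\fq)$ be the partition defined by the relation $\chi_i\equiv\chi_j\bmod\fq$.

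\begin{thm}[Theorem \ref{thmLocal}]\label{thmIntroLocal}
If $P(\fq)$ is $d$-mild, then $R^\triangle_\fq$ is normal and Cohen--Macaulay. If $P(\fq)$ is $d$-cyclic and $\rho$ is semisimple at $\fq$, then $R^\triangle_\fq$ is neither normal nor Cohen--Macaulay.
\end{thm}

\subsubsection*{Flatness of the Hecke algebra}

Let $\T$ be the localisation, at a non-Eisenstein maximal ideal, of the ordinary Hecke algebra of a definite unitary group over a totally real field $F^+$. Let $\bar r$ be its residual representation. For $v\mid p$ we have a degree $d_v=[F^+_v:\Q_p]$, a ring $R_v^\triangle$ mapping to $\T$, and a partition $P_v$ defined by the residual characters. Our hypotheses (A1)--(A4) are stated in \S\ref{ssecHida}. They ask that $\bar r$ have adequate image, that it be unobstructed at the places of the tame level, that \eqref{eqRatio} hold, and that the schemes of residual flags be connected. The last condition is automatic at $v$ if $\bar r|_{G_v}$ is semisimple or if $P_v$ is $d_v$-mild.

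\begin{thm}[Theorem \ref{thmGlobal}]\label{thmIntroGlobal}
Assume \textup{(A1)--(A4)}. Then $\T$ is flat over $\Lambda$ at a prime $\fq$ if and only if every $R_v^\triangle$ is Cohen--Macaulay at the inverse image of $\fq$.
\end{thm}

\begin{cor}[Corollary \ref{corControl}]
Assume \textup{(A1)--(A3)}. Suppose that $d_v\geq2$ and that $\bar r|_{G_v}$ is semisimple for all $v\mid p$. The following are equivalent:
\begin{enumerate}
\item $\T$ is free over $\Lambda$;
\item the specialisation of $\T$ in one dominant weight (equivalently, in all of them) maps isomorphically to the classical Hecke algebra;
\item every $P_v$ is noncrossing with blocks of size at most three.
\end{enumerate}
\end{cor}

For $n\leq3$, freeness holds under (A1)--(A3) alone.

The proofs have three ingredients. Firstly, $R^\triangle$ is a completed local ring of the scheme $Z$ of simultaneously triangularisable $(d+1)$-tuples of matrices with ordered eigenvalues, which Charbonnel--Zaiter studied in characteristic $0$ \cite{CZ}. Secondly, the Jordan decomposition reduces the local study of $Z$ to a Levi subgroup. There we apply the Koszul method of \cite{Wey}, as in \cite{Sno,VX}, to mild partitions, and we use a cycle of crossings to produce a point with exactly two flags. Thirdly, we patch. That Cohen--Macaulay local rings lead to flatness is a familiar consequence of patching (see \cite{Sno}). For the converse, we show that a basis of $\T$ lifts to a basis of the patched ring, because the latter is flat above all primes of $\Lambda$ of height at most one.

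\subsubsection*{Counter-examples}

Symmetric powers of icosahedral forms of weight one show that the failure of flatness does occur, even after inverting $p$.

\begin{thm}[Theorem \ref{thmExample}]\label{thmIntroExample}
Let $(n,d)=(4,2)$ or $(6,1)$. For a set of primes $p$ of positive density, there is a Hecke algebra $\T$ of rank $n$ satisfying \textup{(A1)--(A4)}, with all $d_v=d$, such that $\T[1/p]$ is neither flat over $\Lambda$ nor Cohen--Macaulay.
\end{thm}

Freeness and exact control are asserted in \cite[\S7]{EHLS} for Hecke algebras acting on the coherent cohomology of unitary Shimura varieties. We make no claim about that setting. For the algebras considered here, Theorem \ref{thmIntroExample} shows that such a statement needs a hypothesis at $p$.

We leave open the case where \eqref{eqRatio} fails. For $d=1$, there are also partitions which are neither mild nor cyclic, such as a single block of size four. Theorem \ref{thmIntroGlobal} applies to them, but we do not decide whether the local ring is Cohen--Macaulay.

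\subsubsection*{Notation}

We fix a sufficiently large finite extension $E/\Q_p$, with ring of integers $\OO$, uniformiser $\varpi$ and residue field $\F$; in particular $|\F|\geq n$. Schemes and completed tensor products are over $\OO$. We write $\fg$, $\ft$ for the $n\times n$ matrices and the diagonal ones, and $\Fl$ for the scheme of complete flags $F_\bullet$ in $\OO^n$. A partition is \emph{discrete} if its blocks are singletons. The $p$-adic cyclotomic character is $\epsilon$.

\section{Some geometry of triangularisable matrices}\label{secGeometry}

This section introduces the scheme $Z$ and relates its singularities to partitions.

\subsection{The scheme $Z$ and Levi subgroups}

Let $\V=(\fg\times\ft)^{d+1}$. We write its points as $(x,t)$, with $x=(x_0,\ldots,x_d)$ and $t=(t_0,\ldots,t_d)$, and we write $t_{m,i}$ for the entries of $t_m$. Let $Y\subset\Fl\times\V$ be defined by
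\[
(x_m-t_{m,i})F_i\subset F_{i-1}\qquad(0\leq m\leq d,\ 1\leq i\leq n).
\]
It is a vector bundle over $\Fl$, hence integral and smooth over $\OO$, of relative dimension $n^2+dn(n+1)/2$. Let $Z\subset\V$ be its scheme-theoretic image and $\pi\colon Y\to Z$ the projection. The group $\Gamma=\GL_{d+1}\times\GL_n$ acts on $Y$ and $Z$, by linear combinations and by conjugation. For a point $z=(x,t)$ with values in a field, let $P(z)$ be the partition in which $i\sim j$ when $t_{m,i}=t_{m,j}$ for all $m$.

\begin{thm}\label{thmZ}
\begin{enumerate}
\item The map $\pi$ is an isomorphism over the open set where $P(z)$ is discrete, and $Z$ is regular in codimension one.
\item If $P(z)$ is $d$-mild, then $Z$ is normal and Cohen--Macaulay at $z$.
\item If $z=(t,t)$ and $P(z)$ is $d$-cyclic, then $Z$ is neither normal nor Cohen--Macaulay at $z$.
\end{enumerate}
\end{thm}

In characteristic $0$, regularity in codimension one is in \cite{CZ}.

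Let $P$ be a partition. For a block $a$, let $V_a\subset\OO^n$ be spanned by the basis vectors indexed by $a$, and put $\fh=\bigoplus_a\End(V_a)$. We embed $\BB_P=\prod_a\Fl(V_a)$ in $\Fl$ by
\[
F_i=\bigoplus_aF^a_{|a\cap\{1,\ldots,i\}|}.
\]
Let $\V_P\subset\V$ be the subspace where $x_0\in\fh$. Put $Y_P=Y\cap(\BB_P\times\V_P)$, and let $Z_P$ be its scheme-theoretic image in $\V_P$. Let $f_a$ be the characteristic polynomial of $x_0$ on $V_a$. We mark with ${}^\circ$ the open subschemes where the resultants of $f_a$ and $f_b$ for $a\neq b$, and the values $f_a(t_{0,i})$ for $i\notin a$, are invertible.

The next lemma is a descent to the centraliser of a semisimple element. Mowlavi \cite[\S4]{Mow} carries out a reduction of this kind for the local model of the trianguline variety.

\begin{lem}\label{lemLevi}
The action map $\mu\colon\Gamma\times\V_P^\circ\to\V$ is smooth, and its image contains every $z\in Z$ with $P(z)=P$. The base change of $\pi$ along $\mu$ is isomorphic to $\Gamma\times Y_P^\circ\to\Gamma\times Z_P^\circ$.
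\end{lem}

\begin{proof}
On $\V_P^\circ$ the operator $\ad x_0$ is invertible on $\fg/\fh=\V/\V_P$, so $\mu$ is smooth.

Let $z$ be a geometric point of $Z$ with $P(z)=P$. Using $\Gamma$, we may assume that the $x_m$ are upper triangular with diagonal $t_m$, and that $t_0$ takes different values on different blocks. The semisimple part of $x_0$ is conjugate to $t_0$ by an upper unitriangular matrix. After this conjugation, $z\in\V_P^\circ$.

Now let $(F_\bullet,x,t)$ be a point of $Y$ over $\V_P^\circ$, with values in any ring. The projector $e_a$ onto $V_a$ is a polynomial in $x_0$, so $F_i=\bigoplus_ae_aF_i$. The module $e_a(F_i/F_{i-1})$ is killed by $f_a(t_{0,i})$, hence vanishes for $i\notin a$. Thus $F_\bullet\in\BB_P$, and $Y\times_\V\V_P^\circ=Y_P^\circ$. The last assertion follows by equivariance, since scheme-theoretic images of proper maps commute with flat base change.
\end{proof}

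\begin{proof}[Proof of Theorem \ref{thmZ}(1)]
If $P$ is discrete, then $Y_P=Z_P$, so the first assertion follows from Lemma \ref{lemLevi}. The locus in $Y$ where the partition is not discrete has codimension $d+1\geq2$ in each fibre over $\OO$. Its image in $Z$ therefore has codimension at least two.
\end{proof}

\subsection{The case of mild partitions}

Let $\BB$ be a product of complete flag varieties over $\F$. We say that a vector bundle $\xi$ on $\BB$ has \emph{property} (V) if
\begin{enumerate}
\item[(V1)] $H^i(\BB,\bigwedge^j\xi)=0$ whenever $i\geq j$ and $i>0$;
\item[(V2)] $H^i(\BB,\bigwedge^j\xi\otimes\NN)=0$ whenever $i>j$ and $\NN$ is a line bundle of degree at least $2$ on every Schubert line.
\end{enumerate}
By the K\"unneth formula, property (V) is preserved by external direct sums.

For sums of copies of $\fb$, the vanishing (V1) in the next lemma is due to Vilonen--Xue \cite[\S5]{VX} in characteristic $0$. Related computations in positive characteristic are in \cite{FS}.

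\begin{lem}\label{lemThree}
Let $\BB=\Fl(V)$ with $\dim_\F V=3$. Let $L\subset Q$ be the universal flag and $\fb$ the bundle of endomorphisms preserving it. Any direct sum of copies of
\begin{equation}\label{eqList}
\OO_\BB,\quad L,\quad L^\perp=(V/L)^*,\quad Q,\quad Q^\perp=(V/Q)^*,\quad\fb
\end{equation}
has property \textup{(V)}.
\end{lem}

\begin{proof}
Put $\LL(a,b)=L^{-a}\otimes(Q^\perp)^{-b}$ and $D=Q/L\simeq\LL(1,-1)$. Subtracting from an endomorphism its eigenvalue on $V/Q$, or on $L$, gives exact sequences
\begin{gather}
0\to\OO_\BB\oplus(V^*\otimes L)\to\fb\to L^\perp\otimes D\to0,\label{eqAlpha}\\
0\to\OO_\BB\oplus(Q^\perp\otimes V)\to\fb\to Q\otimes D^{-1}\to0.\label{eqBeta}
\end{gather}
Since $p$ is odd, $\bigwedge^2\xi$ is a summand of $\xi^{\otimes2}$. Moreover $\bigwedge^3\xi$ is a quotient of $\xi^{\otimes3}$, and $H^3$ is right exact. For (V1) it thus suffices to prove
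\[
H^i(E_1\otimes\cdots\otimes E_j)=0\qquad(1\leq j\leq3,\ i\geq j)
\]
for $E_1,\ldots,E_j$ in the list \eqref{eqList}.

Let $q\colon\BB\to\PP^2$ be the map given by $L$. The bundles $D$ and $Q^\perp$ have degree $-1$ on its fibres, so
\[
Rq_*Q=L,\qquad Rq_*Q^\perp=0,\qquad Rq_*\fb=\OO_{\PP^2}\oplus L^{\oplus3}.
\]
Hence $Rq_*$ takes each bundle of the list to a sum of copies of $\OO_{\PP^2}$, $L$ and $L^\perp=\Omega^1(1)$. These three have no higher cohomology, which settles $j=1$. Each of them is a quotient of a sum of copies of $L$, and $H^2(\PP^2,L^{\otimes2})=0$. By the projection formula, this settles $j=2$ when one factor is $\OO_\BB$, $L$ or $L^\perp$. Replacing $V$ by $V^*$ treats the case where one factor is $Q$ or $Q^\perp$.

For $j=2$ only $\fb\otimes\fb$ is left. Apply \eqref{eqAlpha} to the first factor, and then \eqref{eqBeta} to the second factor of $L^\perp\otimes D\otimes\fb$. The pieces not yet treated are $L^\perp\otimes D$ and $L^\perp\otimes D\otimes Q^\perp$. The first is killed by $Rq_*$. As $D\otimes Q^\perp$ is the relative canonical bundle of $q$, the $H^i$ of the second is $H^{i-1}(\PP^2,L^\perp)$, which vanishes for $i\geq2$.

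Next, $L^\perp$ is a quotient of $\LL(-1,0)^{\oplus3}$, while $Q$ and $L^\perp\otimes D$ are quotients of $\LL(0,-1)^{\oplus3}$. So $E_1\otimes\cdots\otimes E_j$ is filtered by quotients of sums of line bundles $\LL(-a,-b)$ with $a,b\geq0$ and $a+b\leq j$. By Serre duality, $H^3(\LL(-a,-b))=0$ unless $a,b\geq2$. This settles $j=3$, and it also gives (V2) for $j=2$.

Finally, each bundle of the list is filtered by line bundles $\LL(a,b)$ with $a,b\geq-2$. Kempf's vanishing theorem gives (V2) for $j=0,1$, and (V1) for $j=0$.
\end{proof}

\begin{lem}\label{lemTwo}
Let $\BB$ be a product of projective lines indexed by the vertices of a forest, with tautological line bundles $L_a$. Suppose that $\xi$ is filtered by line bundles of the forms $\OO_\BB$, $L_a$ and $L_a\otimes L_b^{-1}$, together with one copy of $L_a\otimes L_b$ for each edge $\{a,b\}$. Then $\xi$ has property \textup{(V)}.
\end{lem}

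\begin{proof}
The bundle $\bigwedge^j\xi$ is filtered by products of $j$ different steps of the filtration. Consider one such product, in which $e$ factors come from edges. Let $I$ be the set of vertices where its degree is at most $-2$. It has no cohomology outside degree $|I|$, and $2|I|\leq j+e\leq2j$. If $|I|=j>0$, then $e=j$ and all $j$ edges have both ends in $I$. This is impossible in a forest, so (V1) holds. Twisting by $\NN$ can only shrink $I$, so (V2) holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}(2)]
By Lemma \ref{lemLevi}, it is enough to show that $Z_P$ is normal and Cohen--Macaulay when $P$ is $d$-mild. On $\BB_P$, the bundle $\fb$ of endomorphisms preserving $F_\bullet$ is a direct sum of subbundles $\fb_{ab}\subset\Hom(V_b,V_a)$. The scheme $Y_P$ is the total space of
\[
\xi=\Big(\bigoplus_a\fb_{aa}\Big)\oplus\fb^{\oplus d}.
\]

We first check that $\xi$ has property (V) over $\F$. Suppose that two blocks do not cross. We can name them $a,b$ so that no element of $a$ lies between two elements of $b$. If $r$ elements of $a$ precede $b$, then
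\[
\fb_{ab}=\Hom(V_b,F^a_r),\qquad\fb_{ba}=\Hom(V_a/F^a_r,V_b).
\]
Both bundles come from the single factor $\Fl(V_a)$. If $|a|=2$, then $\fb_{aa}\simeq\OO_{\BB_P}\oplus L_a^{\oplus2}$. If two blocks cross, they have the form $a=\{i,i'\}$, $b=\{j,j'\}$ with $i<j<i'<j'$. Then $\fb_{ba}\simeq L_a\otimes L_b$, and
\begin{equation}\label{eqCross}
\fb_{ab}=\{u\colon V_b\to V_a\mid u(L_b)\subset L_a\}
\end{equation}
is an extension of $L_b\otimes L_a^{-1}$ by $L_a^{\oplus2}$. Thus $\xi$ is an external direct sum of one bundle as in Lemma \ref{lemTwo} and of bundles as in Lemma \ref{lemThree}. It has property (V), and the same vanishing holds over $\OO$ by Nakayama's lemma.

The form $\sum_m\big(\tr(x_mx_m')-\tr(t_mt_m')\big)$ on $\V_P$ is perfect, and $\xi$ is an isotropic subbundle of half the rank. Hence $(\V_P/\xi)^*\simeq\xi$, and the Koszul resolution of $\OO_{Y_P}$ on $\BB_P\times\V_P$ has terms $\bigwedge^j\xi$. By (V1), the ideal sheaf of $Y_P$ has no higher cohomology. Therefore every function on $Y_P$ comes from $\V_P$, and $H^i(Y_P,\OO_{Y_P})=0$ for $i>0$. In other words $R\pi_*\OO_{Y_P}=\OO_{Z_P}$, and in particular $Z_P$ is normal.

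The determinant of $\bigoplus_a\fb_{aa}$ is $\omega_{\BB_P}$, so $\omega_{Y_P}$ is the pullback of $\NN=(\det\fb)^{-d}$. On the Schubert line attached to consecutive elements $i<i'$ of a block, $\NN$ has degree $2d(i'-i)\geq2$. By (V2) and the Koszul resolution, $R\pi_*\omega_{Y_P}$ is concentrated in degree $0$. By Grothendieck duality it is a dualising complex of $Z_P$. So $Z_P$ is Cohen--Macaulay.
\end{proof}

\subsection{The case of cyclic partitions}

We use a cycle of crossings to construct a disconnected fibre of $\pi$.

\begin{proof}[Proof of Theorem \ref{thmZ}(3)]
By part (1) and Serre's criterion, it suffices to show that $(t,t)$ lies in the non-normal locus of $Z$. This locus is closed and $\Gamma$-stable. We may take $t$ with values in an algebraically closed field $k$.

Choose a cycle in the crossing graph of a set of disjoint arcs of $P(z)$. Let $P'$ be the partition whose blocks are the vertices of this cycle and singletons. The tuples constant on the blocks of $P'$ form a linear subspace of $\ft_k^{d+1}$ containing $t$. In it, those for which $t_0$ separates the blocks of $P'$ are dense. So we may assume that $t$ is such a tuple.

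Label the $d$ edges between two crossing arcs by $1,\ldots,d$. Let $e$ be an edge of the cycle, joining $a=\{i,i'\}$ and $b=\{j,j'\}$ with $i<j<i'<j'$. In terms of matrix units, put
\[
u_e=E_{ij}+c_eE_{i'j'}\colon V_b\xrightarrow{\ \sim\ }V_a ,
\]
where $c_e=1$ except for one edge, for which $c_e=c\in k\setminus\{0,1\}$. Let $x_0=t_0$. For $m\geq1$, let $x_m$ be the sum of $t_m$ and of the $u_e$ with label $m$. These matrices are upper triangular with diagonal $t$, so $(x,t)\in Z\cap\V_{P'}^\circ$.

By Lemma \ref{lemLevi} and \eqref{eqCross}, a point of $\pi^{-1}(x,t)$ is a choice of a line $L_a\subset V_a$ for each vertex, such that $u_e(L_b)=L_a$ for each edge. One line determines all the others. Going round the cycle, the only condition on it is to be stable under $\operatorname{diag}(1,c^{\pm1})$. The fibre therefore has exactly two points. Since $\pi$ is proper and birational, Zariski's connectedness theorem shows that $Z$ is not normal at $(x,t)$. Finally, $(t,t)$ lies in the closure of the orbit of $(x,t)$ under the diagonal torus.
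\end{proof}

\section{A local model for ordinary deformation rings}\label{secLocal}

We now transfer Theorem \ref{thmZ} to Galois deformations.

\subsection{The ring $R^\triangle$}

Let $K/\Q_p$ have degree $d$. Let $\bar\rho\colon G_K\to\GL_n(\F)$ have a stable flag with graded pieces $\bar\chi_1,\ldots,\bar\chi_n$ satisfying \eqref{eqRatio}. Local duality and the Euler characteristic formula give
\begin{equation}\label{eqCohomology}
H^2(G_K,\bar\chi_i\bar\chi_j^{-1})=0,\qquad
\dim H^1(G_K,\bar\chi_i\bar\chi_j^{-1})=
\begin{cases}d+1&\text{if }\bar\chi_i=\bar\chi_j,\\ d&\text{otherwise.}\end{cases}
\end{equation}
Let $R$ be the completed tensor product of the universal lifting rings of $\bar\rho,\bar\chi_1,\ldots,\bar\chi_n$, with universal lifts $\rho,\chi_1,\ldots,\chi_n$. By \eqref{eqCohomology} these problems are unobstructed, and $R$ is a power series ring over $\OO$ in $(d+1)(n^2+n)$ variables. Let $\mathcal Y\subset\Fl\times\Spec R$ be defined by
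\[
(\rho(\sigma)-\chi_i(\sigma))F_i\subset F_{i-1}\qquad(\sigma\in G_K,\ 1\leq i\leq n).
\]
We define $\Spec R^\triangle$ as the scheme-theoretic image of $\mathcal Y$ in $\Spec R$. This is the construction of \cite[\S3]{Ger}, except that we record the characters on all of $G_K$ and not only on inertia.

\begin{prop}\label{propModel}
There are $\gamma_0,\ldots,\gamma_d\in\OO[[G_K]]$ with the following properties.
\begin{enumerate}
\item Under $(\rho,\chi_1,\ldots,\chi_n)$, the $\gamma_m$ generate the same $R$-subalgebra of $\Mat_n(R)\times R^n$ as $G_K$.
\item The map $\Spec R\to\V$ given by $x_m=\rho(\gamma_m)$, $t_{m,i}=\chi_i(\gamma_m)$ identifies $R$ with the completed local ring of $\V$ at a point $z\in Z(\F)$.
\end{enumerate}
Consequently $\mathcal Y=Y\times_\V\Spec R$ and $R^\triangle\simeq\widehat\OO_{Z,z}$.
\end{prop}

\begin{proof}
Let $I$ be the set of distinct characters among the $\bar\chi_i$. Put $\EE=\OO[[G_K]]$, and let $J$ be the kernel of the surjection $\EE\to\F^I$. Let $\bar\EE$ be the quotient of $\EE$ by the closure of $J^2+\varpi\EE$, and $\bar J$ the image of $J$. Lift the idempotents of $\F^I$ to orthogonal idempotents $e_a\in\bar\EE$. The continuous dual of $e_a\bar Je_b$ is $\Ext^1_{G_K}(b,a)$, computed with coefficients in $\F$. By \eqref{eqCohomology}, the space $e_a\bar Je_b$ has a basis $(u_{ab,m})$ with $1\leq m\leq d$ if $a\neq b$, and $0\leq m\leq d$ if $a=b$. Choose distinct $c_a\in\F$, and let $\gamma_m\in\EE$ lift
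\[
\bar\gamma_0=\sum_a(c_ae_a+u_{aa,0}),\qquad\bar\gamma_m=\sum_{a,b}u_{ab,m}\quad(1\leq m\leq d).
\]
The $e_a$ are the spectral projectors of $\bar\gamma_0$, so they are polynomials in $\bar\gamma_0$. It follows that the $\bar\gamma_m$ generate $\bar\EE$.

We claim that the $\gamma_m$ generate, as an $\OO$-algebra, every finite continuous quotient $B$ of $\EE$ in which the image $J_B$ of $J$ is nilpotent. Let $B'$ be the subalgebra they generate. Then $B=B'+J_B^2+\varpi B$, so $B=B'+J_B^2$ by Nakayama's lemma. Hence $J_B=(J_B\cap B')+J_B^2$, and $J_B^k\subset B'+J_B^{k+1}$ for all $k\geq1$. This proves the claim.

Apply the claim to the image of $\EE$ in $\Mat_n(R/\fm_R^k)\times(R/\fm_R^k)^n$ for all $k$. Since submodules of finite $R$-modules are closed, we get (1). Apply it next to the image of $\EE$ under the direct sum of two first-order lifts of $\bar\rho$, or of $\bar\chi_i$. It shows that two such lifts which agree on the $\gamma_m$ are equal. So, with $z$ the image of the closed point, $\widehat\OO_{\V,z}\to R$ is surjective. Both rings are power series rings of the same dimension, which gives (2).

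The pairs $(x,t)$ satisfying $(x-t_i)F_i\subset F_{i-1}$ for a given flag form an algebra. So (1) gives $\mathcal Y=Y\times_\V\Spec R$, and the description of $R^\triangle$ follows by flat base change.
\end{proof}

\subsection{Singularities of $R^\triangle$}

Recall that $P(\fq)$ records the congruences among the $\chi_i$ modulo $\fq$.

\begin{thm}\label{thmLocal}
Let $\fq$ be a prime of $R^\triangle$. If $P(\fq)$ is $d$-mild, then $R^\triangle_\fq$ is normal and Cohen--Macaulay. If $P(\fq)$ is $d$-cyclic and $\rho$ is semisimple over the residue field of $\fq$, then $R^\triangle_\fq$ is neither normal nor Cohen--Macaulay.
\end{thm}

\begin{proof}
As $Z$ is excellent, the morphism $\Spec R^\triangle\to Z$ is regular. It therefore preserves and reflects both properties. By Proposition \ref{propModel}(1), the image $(x,t)$ of $\fq$ has partition $P(\fq)$. If $\rho$ is semisimple at $\fq$, it is conjugate to $\bigoplus_i\chi_i$, and $(x,t)$ is conjugate to $(t,t)$. We conclude by Theorem \ref{thmZ}.
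\end{proof}

We shall also use that the closed fibre of $\mathcal Y\to\Spec R$ is connected in two cases. If $\bar\rho$ is semisimple, this fibre is the product of the flag varieties of the isotypic components. If the residual partition is $d$-mild, connectedness follows from Theorem \ref{thmZ}(2) and Zariski's theorem.

\section{The flatness criterion}\label{secGlobal}

The aim of this section is to prove Theorem \ref{thmIntroGlobal} and to deduce the statement on control.

\subsection{Preliminaries: Hida theory}\label{ssecHida}

Let $F$ be an imaginary CM field such that $F/F^+$ is unramified at all finite places and split above $p$. Consider a unitary group in $n$ variables for $F/F^+$ which is compact at infinity and quasi-split at all finite places. Let $\Sigma$ be a finite set of split places of $F^+$ not above $p$, and let $S=\Sigma\cup\{v\mid p\}$. For $v\in S$, choose a place of $F$ above $v$, with decomposition group $G_v$. Let $U=\prod_vU_v$ be a level which is hyperspecial outside $\Sigma$, with some $U_v$ torsion-free. Put
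\[
\Lambda=\OO\Big[\Big[\prod_{v\mid p}(1+\fm_v)^n\Big]\Big],
\]
where $\fm_v$ is the maximal ideal of $\OO_{F_v^+}$. Let $M(U)$ be the Pontryagin dual of the space of ordinary forms with coefficients in $E/\OO$ and level $U(p^\infty)$. Let $\T(U)$ be the $\Lambda$-algebra of its endomorphisms generated by the Hecke operators at the split places outside $S$, the operators $U_{v,i}$ for $v\mid p$, and the diamond operators. Fix a non-Eisenstein maximal ideal with residue field $\F$, and write $M$ and $\T$ for the localisations. We use the following results of Geraghty (\cite[\S\S2--3]{Ger}; see also \cite[\S8]{Tho}), with the $\Lambda$-algebra structure suitably normalised.

\begin{enumerate}
\item[(H1)] The module $M$ is finite free over $\Lambda$, and $\T$ is reduced. Each dominant weight $\lambda$ defines a prime $\wp_\lambda$ with $\Lambda/\wp_\lambda=\OO$, and $M/\wp_\lambda M$ is dual to the corresponding space of classical ordinary forms of weight $\lambda$.
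\item[(H2)] There are a conjugate self-dual representation $r\colon G_F\to\GL_n(\T)$, unramified outside $S$, and characters $\chi_{v,i}\colon G_v\to\T^\times$ for $v\mid p$. The coefficients of the characteristic polynomials of $r$ and the values of the $\chi_{v,i}$ generate $\T$ topologically. Under class field theory, the restriction of $\epsilon^{i-1}\chi_{v,i}$ to $1+\fm_v$ is the $i$-th tautological character with values in $\Lambda$. Modulo $\wp_\lambda$, the $\chi_{v,i}$ have distinct Hodge--Tate weights.
\item[(H3)] At a Zariski-dense set of points of $\Spec\T$, the representation $r|_{G_v}$ has a stable flag with graded pieces $\chi_{v,1},\ldots,\chi_{v,n}$.
\end{enumerate}

Since $\Fl$ is proper, such a flag then exists at every geometric point. The classical Hecke algebra $\T_\lambda$ is the image of $\T$ in $\End_\OO(M/\wp_\lambda M)$. Our hypotheses are:

\begin{enumerate}
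\item[(A1)] $\bar r(G_{F(\zeta_p)})$ is adequate in the sense of \cite[\S2]{Tho};
\item[(A2)] $H^2(G_v,\ad\bar r)=0$ for $v\in\Sigma$;
\item[(A3)] the characters $\bar\chi_{v,i}$ satisfy \eqref{eqRatio} for each $v\mid p$;
\item[(A4)] for each $v\mid p$, the scheme of $\bar r(G_v)$-stable flags with graded pieces $\bar\chi_{v,1},\ldots,\bar\chi_{v,n}$ is connected.
\end{enumerate}

By (A3), $\Lambda$ is a power series ring over $\OO$ in $n[F^+:\Q]$ variables. For $v\mid p$, let $R_v^\triangle$ be the ring of \S\ref{secLocal} attached to $\bar r|_{G_v}$ and the $\bar\chi_{v,i}$. As $\T$ is reduced, (H3) gives a map $R_v^\triangle\to\T$.

\begin{thm}\label{thmGlobal}
Assume \textup{(A1)--(A4)}, and let $\fq$ be a prime of $\T$. The following are equivalent:
\begin{enumerate}
\item $\T_\fq$ is flat over $\Lambda$;
\item $\T_\fq$ is Cohen--Macaulay;
\item for each $v\mid p$, the ring $R_v^\triangle$ is Cohen--Macaulay at the inverse image of $\fq$.
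\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thmGlobal}}

\subsubsection*{Plan of the proof}

A finite torsion-free algebra over a regular domain is flat at a prime exactly when it is Cohen--Macaulay there, by going-down and the Auslander--Buchsbaum formula. So (1) and (2) are equivalent. In Step 1 we construct a patched ring $A$ over a regular ring $S_\infty$. In Step 2 we translate (3) into flatness of $A$. In Step 3 we compare $A$ and $\T$ above the primes of $\Lambda$ of height at most one. In Step 4 we extend the comparison to all primes.

\subsubsection*{Step 1}

Let $R_v^\square$ be the universal lifting ring of $\bar r|_{G_v}$. Let $R^{\rm loc}$ be the completed tensor product of the $R_v^\triangle$ for $v\mid p$ and the $R_v^\square$ for $v\in\Sigma$. It is a $\Lambda$-algebra by the rule in (H2). By (A2) and Proposition \ref{propModel},
\[
\dim R^{\rm loc}=1+n^2|S|+[F^+:\Q]\,n(n+1)/2 .
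\]

\begin{prop}\label{propPatch}
There are rings $A=R^{\rm loc}[[z_1,\ldots,z_g]]$ and $S_\infty=\Lambda[[y_1,\ldots,y_s]]$ of the same dimension, together with:
\begin{enumerate}
\item a local homomorphism of $\Lambda$-algebras $S_\infty\to A$;
\item an $A$-module $M_\infty$ which is finite free over $S_\infty$;
\item a surjection $A\to\T$ extending the maps $R_v^\triangle\to\T$, and an $A$-linear isomorphism $M_\infty/\fa M_\infty\simeq M$, where $\fa=(y_1,\ldots,y_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the Taylor--Wiles systems of \cite[Prop.~4.4 and the proofs of Thms.~6.8 and 8.6]{Tho}. Their construction needs (A1), and does not depend on the local conditions at $S$. It provides an integer $q$, with $g=q-[F^+:\Q]n(n-1)/2\geq0$, and for each $N\geq1$ the following data.
\begin{itemize}
\item A group $\Delta_N$ which is a product of $q$ cyclic $p$-groups of order at least $p^N$.
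\item A Hecke-stable direct summand $M_N$ of the Hida module at an auxiliary level. It is free over $\Lambda[\Delta_N]$, with a Hecke-equivariant isomorphism $M_N\otimes_{\Lambda[\Delta_N]}\Lambda\simeq M$. The Hecke algebra $\T_N\subset\End(M_N)$ contains $\Lambda[\Delta_N]$ and surjects onto $\T$.
\item A map $R_N\to\T_N$ from a polarised deformation ring with no condition at $S$. The $S$-framed version of $R_N$ is $R_N\hot\mathcal T$, with $\mathcal T$ a power series ring in $n^2|S|$ variables. It is topologically generated by $g$ elements over the completed tensor product of the $R_v^\square$ for $v\in S$.
\end{itemize}
We choose the universal representations over the $R_N$ so that they lift $r$.

Facts (H1)--(H3) hold at the auxiliary level. The full localised Hecke algebra at that level is reduced, and remains so after adjoining the variables of $\mathcal T$. A framing only conjugates the local representation. Hence the framed local representation and the characters at $v\mid p$ define a map $R_v^\triangle\to\T_N\hot\mathcal T$. By (H2), we obtain a surjection of $\Lambda$-algebras $A\to\T_N\hot\mathcal T$.

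Put $s=q+n^2|S|$, so that $\dim A=\dim S_\infty$. Write $\Lambda[\Delta_N]\hot\mathcal T=S_\infty/\mathfrak c_N$ with $\mathfrak c_N\subset\fa\cap\fm_{S_\infty}^N$. Lift a fixed $\Lambda$-basis of $M$, of size $h$, to a basis of $M_N\hot\mathcal T$. We get a map $\alpha_N\colon A\to\Mat_h(S_\infty/\mathfrak c_N)$ whose image modulo $\fa$ is $\T$. Its image contains the scalars, so there is a map of $\Lambda$-algebras $\beta_N\colon S_\infty\to A$ such that $\alpha_N\beta_N$ is the scalar map. All these rings are topologically finitely generated and profinite. After passing to a subsequence, $\alpha_N$ and $\beta_N$ therefore converge to maps $A\to\Mat_h(S_\infty)$ and $S_\infty\to A$ with the same properties. We take $M_\infty=S_\infty^h$.
\end{proof}

\subsubsection*{Step 2}

For a prime $\fQ$ of $A$, let $\fQ_v$ be its inverse image in $R_v^\triangle$.

\begin{lem}\label{lemA}
The ring $A$ is a domain, finite and torsion-free over $S_\infty$. It is flat over $S_\infty$ at $\fQ$ if and only if each $R_v^\triangle$ is Cohen--Macaulay at $\fQ_v$. It is regular at $\fQ$ if each $P(\fQ_v)$ is discrete.
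\end{lem}

\begin{proof}
Let $Y_v\to Z_v$ be the schemes of \S\ref{secGeometry} for $d=d_v$. By Proposition \ref{propModel} and (A2), $A$ is a completed local ring of $Z'=\mathbb A^m\times\prod_vZ_v$ for some $m$. Let $\mathcal Y'$ be the base change of $\mathbb A^m\times\prod_vY_v$ to $A$. It is regular, because $\Spec A\to Z'$ is a regular morphism. It is proper over $A$, and its closed fibre is connected by (A4), each factor having an $\F$-point. So $\mathcal Y'$ is integral. By flat base change $A$ embeds in $H^0(\mathcal Y',\OO_{\mathcal Y'})$, so $A$ is a domain.

The image of $A$ in $\End_{S_\infty}(M_\infty)$ is finite over $S_\infty$ and contains $S_\infty$. It thus has the same dimension as $A$, and equals $A$. This gives the first assertion.

It follows that $A$ is flat at $\fQ$ if and only if it is Cohen--Macaulay at $\fQ$, that is, if and only if $Z'$ is Cohen--Macaulay at the image of $\fQ$. The $Z_v$ are flat over $\OO$, so this can be tested on each factor. The last assertion follows from Theorem \ref{thmZ}(1).
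\end{proof}

\subsubsection*{Step 3}

Put $\bar A=A/\fa A$. As $\T$ acts faithfully on $M$, the map $A\to\T$ factors through $\bar A$. For a prime $\fp$ of $\Lambda$, let $\fP=(\fp,\fa)\subset S_\infty$.

\begin{lem}\label{lemHeight}
\begin{enumerate}
\item If $\fp=0$ or $\fp=\wp_\lambda$, then $\bar A_\fp=\T_\fp$. This ring is free over $\Lambda_\fp$, and $M_\fp$ is faithfully flat over it.
\item The kernel of $\bar A\to\T$ is the $\Lambda$-torsion submodule.
\item If $\fp$ has height at most one, then $A_\fP$ is free over $(S_\infty)_\fP$ and $\bar A_\fp=\T_\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1,\ldots,u_{d_v}$ be a $\Z_p$-basis of $1+\fm_v$. By (H2), the elements $\chi_{v,i}(u_m)-1$ form a system of power series variables for $\Lambda$. Let $\fQ$ be a prime of $A$ above $\fP$. If $i$ and $j$ lie in one block of $P(\fQ_v)$, then $\fp$ contains $\chi_{v,i}(u_m)-\chi_{v,j}(u_m)$ for all $m$. Writing $|P|$ for the number of blocks, we get
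\begin{equation}\label{eqHeight}
\operatorname{ht}\fp\geq\sum_{v\mid p}d_v\big(n-|P(\fQ_v)|\big).
\end{equation}

In case (1) all the partitions are discrete, by \eqref{eqHeight} or by (H2). By Lemma \ref{lemA}, the semilocal domain $A_\fP$ is regular and free over $(S_\infty)_\fP$. The module $(M_\infty)_\fP$ is nonzero and maximal Cohen--Macaulay over $A_\fP$, hence projective and faithfully flat. So $M_\fp$ is faithfully flat over $\bar A_\fp$. In particular it is faithful, and $\bar A_\fp=\T_\fp$.

Part (2) follows from the case $\fp=0$, since $\T$ is torsion-free.

In case (3), \eqref{eqHeight} shows that each $P(\fQ_v)$ has at least $n-1$ blocks, so it is $d_v$-mild. By Theorem \ref{thmLocal} and Lemma \ref{lemA}, $A_\fP$ is free over $(S_\infty)_\fP$. Then $\bar A_\fp$ is free over $\Lambda_\fp$, and equals $\T_\fp$ by (2).
\end{proof}

\subsubsection*{Step 4}

Let $\fQ$ be the inverse image of $\fq$ in $A$, and $\fp=\fq\cap\Lambda$. By Lemma \ref{lemA}, it remains to show that $\T_\fq$ is flat over $\Lambda$ if and only if $A_\fQ$ is flat over $S_\infty$.

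If $A_\fQ$ is flat over $S_\infty$, then $\bar A_\fQ$ is flat over $\Lambda$. It equals $\T_\fq$ by Lemma \ref{lemHeight}(2).

Conversely, suppose that $\T_\fq$ is flat. Let $S'$, $A'$ and $T'$ be the completions of $(S_\infty)_\fP$, $A_\fQ$ and $\T_\fq$. Then $\Lambda'=S'/\fa S'$ is the completion of $\Lambda_\fp$, and $T'$ is finite free over $\Lambda'$. The ring $A'$ is a direct factor of $A\otimes_{S_\infty}S'$. It is torsion-free over $S'$, because $A$ embeds in a free $S_\infty$-module. By flatness of $\Lambda\to\Lambda'$, a prime of $\Lambda'$ of height at most one lies over a prime of $\Lambda$ of height at most one. So Lemma \ref{lemHeight}(3) shows that $A'/\fa A'\to T'$ satisfies the hypotheses of Lemma \ref{lemFree} below. Hence $A'$ is free over $S'$, and $A_\fQ$ is flat over $S_\infty$. This completes the proof of Theorem \ref{thmGlobal}.\qed

\subsection{Application to the control theorem}

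Recall that $P_v$ is the partition defined by the relation $\bar\chi_{v,i}=\bar\chi_{v,j}$.

\begin{cor}\label{corControl}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item Suppose that every $P_v$ is $d_v$-mild, as is always the case for $n\leq3$. Then $\T$ is free over $\Lambda$, and $\T/\wp_\lambda\T\to\T_\lambda$ is an isomorphism for every dominant $\lambda$.
\item Suppose that \textup{(A4)} holds and that, for some $v\mid p$, the representation $\bar r|_{G_v}$ is semisimple and $P_v$ is $d_v$-cyclic. Then $\T$ is not free over $\Lambda$, and $\T/\wp_\lambda\T\to\T_\lambda$ has a nonzero finite kernel for every dominant $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), hypothesis (A4) holds by the end of \S\ref{secLocal}. The assertions on freeness follow from Theorems \ref{thmLocal} and \ref{thmGlobal} at the maximal ideal.

Let $e$ be the generic rank of $\T$ over $\Lambda$. By Lemma \ref{lemHeight}(1), the algebra $(\T/\wp_\lambda\T)[1/p]$ has dimension $e$ and acts faithfully on $(M/\wp_\lambda M)[1/p]$. So the kernel of $\T/\wp_\lambda\T\to\T_\lambda$ is the $p$-power torsion. It vanishes if and only if $\T/\wp_\lambda\T$ is generated by $e$ elements over $\OO$. By Nakayama's lemma, this holds if and only if $\T$ is generated by $e$ elements over $\Lambda$, that is, if and only if $\T$ is free.
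\end{proof}

\section{Counter-examples in ranks $4$ and $6$}

We construct points of characteristic zero at which Theorem \ref{thmGlobal} rules out flatness.

\begin{thm}\label{thmExample}
Let $(n,d)=(4,2)$ or $(6,1)$. For a set of primes $p$ of positive density, there are $F$, $U$ and $\T$ as in \S\ref{ssecHida}, satisfying \textup{(A1)--(A4)} and with all $d_v=d$, such that $\T[1/p]$ is neither flat over $\Lambda$ nor Cohen--Macaulay.
\end{thm}

\begin{proof}
Let $f$ be a newform of weight one and level $N$ whose Artin representation $\rho_f$ has projective image $A_5$; see \cite{Buh} for an example. Let $L$ be the field cut out by $\rho_f$, let $m=[L:\Q]$, and fix an imaginary quadratic field $F_0$. Take any prime $p>14$ which splits completely in $LF_0$ and does not divide $Nm\prod_{\ell\mid N}(\ell^m-1)$.

\emph{The family.} The form $f$ is ordinary at $p$. By \cite[Thm.~3]{Wil}, its $p$-stabilisation lies in a Hida family of tame level $N$. Let $\sigma\colon G_\Q\to\GL_2(\mathbb I)$ be the representation of this family, normalised cohomologically, where $\mathbb I$ is a domain. Write $\det\sigma=\theta^2\det\rho_f$ with $\theta$ residually trivial. The specialisations of level prime to $p$ and weight $k>2$ with $k\equiv1\bmod2(p-1)$ are Zariski-dense, and at them $\theta=\epsilon^{(1-k)/2}$. By \cite[Lemma A.2.5]{BLGGT}, there is a character $\psi$ of $G_{F_0}$, crystalline above $p$, with $\psi\psi^c=(\epsilon\det\rho_f)^{1-n}$. Then
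\[
\mathbf r=\Sym^{n-1}(\sigma\otimes\theta^{-1})|_{G_{F_0}}\otimes\psi
\]
satisfies $\mathbf r^c\simeq\mathbf r^\vee\otimes\epsilon^{1-n}$.

\emph{The field.} The restriction of $\sigma$ to $G_L$ has pro-$p$ image. The residue fields of $L$ at primes dividing $N$ have cardinality $\not\equiv1\bmod p$, so this restriction is unramified outside $p$. Thus inertia groups away from $p$ have finite image under $\mathbf r$. By \cite[Lemma 4.1.2]{CHT}, a solvable Galois extension of $\Q$ can be given prescribed Galois completions at finitely many places. Choose such an extension $F^+$ which is totally real and unramified of local degree $d$ at $p$. At the other primes where $F_0$ or $\mathbf r$ ramifies, we ask that its completions contain those of $F_0$ and make $\mathbf r$ unramified. Put $F=F^+F_0$. Then $F/F^+$ is unramified at all finite places and $[F^+:\Q]$ is even, so the unitary group of \S\ref{ssecHida} exists.

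\emph{The hypotheses.} Let $\bar r$ be the reduction of $\mathbf r|_{G_F}$. Since $F(\zeta_p)/\Q$ is solvable, $\rho_f$ still has projective image $A_5$ over $F(\zeta_p)$. The symmetric powers of degree at most $5$ of the standard representation of the binary icosahedral group are irreducible, and $p\nmid m$. So $\bar r|_{G_{F(\zeta_p)}}$ is absolutely irreducible. As $p\geq2(n+1)$, its image is adequate by the appendix to \cite{Tho}. This is (A1).

Since $A_5$ is perfect and $\zeta_p\notin F$, there is a split place $v_0\nmid p$ whose Frobenius acts trivially on $\ad\bar r$ and nontrivially on $\zeta_p$. We take $\Sigma=\{v_0\}$ and $U_{v_0}$ torsion-free, and (A2) holds by local duality. For $v\mid p$, the representation $\bar r|_{G_v}$ is scalar and $\zeta_p\notin F_v^+$. This gives (A3) and (A4).

\emph{The point.} The classical specialisations above are not of CM type, so their symmetric powers are automorphic \cite{NT}. We apply solvable base change \cite{AC}, twist by $\psi\theta^{1-n}$, and descend to the unitary group \cite{Lab}. This gives automorphic representations of level $U$. They are unramified at $p$ with ordinary Galois representations, hence are ordinary (\cite[\S2.1]{BLGGT}). By density, $\mathbf r|_{G_F}$ and its local characters define a homomorphism $\T\to\mathbb I$.

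Let $\fq$ be the inverse image of the weight one point. It has residue characteristic $0$. Since $\rho_f$ is trivial on a decomposition group at $p$, the representation $r|_{G_v}$ is scalar at $\fq$ for every $v\mid p$. It is therefore semisimple, and its partition has a single block. This partition is $d$-cyclic: take the arcs $\{1,3\},\{2,4\}$ for $(n,d)=(4,2)$, and $\{1,4\},\{2,5\},\{3,6\}$ for $(n,d)=(6,1)$. By Theorems \ref{thmLocal} and \ref{thmGlobal}, $\T_\fq$ is neither flat over $\Lambda$ nor Cohen--Macaulay.
\end{proof}

\appendix

\section{A freeness criterion}

We prove here the lemma of commutative algebra used in Step 4.

\begin{lem}\label{lemFree}
Let $S$ be a regular local ring and $\fa$ an ideal such that $S/\fa$ is regular. Let $N$ be a finite torsion-free $S$-module, and $N/\fa N\to T$ a surjection onto a free $S/\fa$-module. Suppose that, for every prime $\fP\supset\fa$ with $\operatorname{ht}(\fP/\fa)\leq1$, the module $N_\fP$ is free over $S_\fP$ and $(N/\fa N)_\fP\to T_\fP$ is an isomorphism. Then $N$ is free.
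\end{lem}

\begin{proof}
Lift a basis of $T$ to a map $\phi\colon S^e\to N$, with cokernel $C$. For $\fP$ as in the statement, $\phi_\fP$ is a map of finite free modules which is an isomorphism modulo $\fa$, so it is an isomorphism. Hence $\phi$ is injective, and $C/\fa C$ is supported in codimension at least two in $\Spec S/\fa$. The ideal $\fa$ is generated by $\dim S-\dim S/\fa$ elements, so $C$ is supported in codimension at least two in $\Spec S$. Therefore $\Ext^1_S(C,S)=0$, and $N\simeq S^e\oplus C$. As $N$ is torsion-free, $C=0$.
\end{proof}

\end{document}
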